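\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Gaifullin's theorem on chess-coloured
triangulations of the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Gaifullin's 15-vertex complex~$X$ is a
piecewise linear triangulation of~$\CP^2$, with the fewest vertices
among those admitting a chess colouring of four-dimensional
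simplices. The proof uses no coordinates, pictures or lists of
simplices: four elementary properties of a $4\times3$ board force
the piecewise linear type of~$X$. As a supplement, we recover the
realization of the automorphism group $S_4\times S_3$ by isometries
and the triangulation of the moment mapping.
\end{abstract}

\maketitle

\section*{Introduction}

Nine vertices suffice to triangulate the complex projective
plane~\cite{KuBa83}. More are needed if the triangulation is to have
a \textit{chess colouring}, in which the four-dimensional simplices
are black or white and neighbours across a facet always differ.
A.\,A.\,Gaifullin~\cite{Gai09} constructed a 15-vertex complex~$X$
and proved the following result: \textit{$X$ is a piecewise linear
(PL) triangulation of~$\CP^2$, it has a chess colouring, and no
triangulation of~$\CP^2$ with fewer vertices has one.} Our purpose is
to give a simpler proof of this result (Theorem~\ref{th_main}).

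The substance of the theorem is the identification of~$X$
with~$\CP^2$. In~\cite{Gai09} the vertex links are first shown to be
spheres, and then $X$ is identified in two ways. The first follows
the method of \textit{equilibrium triangulations} of T.\,F.\,Banchoff
and W.\,K\"uhnel~\cite{BaKu92} (see also~\cite{KuSp23}). The complex
is split into three cones, their intersections are worked out simplex
by simplex, and these are fitted by explicit parametrizations into
the decomposition of~$\CP^2$ into three bidisks. The second starts
from a crystallographic quotient of~$\mathbb C^2$ and modifies a cell
decomposition of it several times. The closest later work known to us
is R.\,E.\,Schwartz's short treatment~\cite{Sch22} of the 9-vertex
triangulation. He also finds three cones. He then recognizes one
solid torus from its list of tetrahedra, locates a meridian on the
central torus, and finishes by a symmetry of order~$3$ and by coning.

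We keep Gaifullin's three cones and the final coning. Our observation
is that neither the solid tori nor their meridians have to be found.
It is enough to know that
\begin{itemize}
\item the bases of the three cones are three-dimensional spheres;
\item each base lies in the union of the other two;
\item the common part of the bases is a torus;
\item a symmetry permutes the bases cyclically.
\end{itemize}
Each property takes a few lines to check. By Alexander's theorem the
torus bounds a solid torus on one side, and the symmetry makes all
three sides solid tori. Homology then leaves only one possible
position for the three meridians. This last step is the familiar
uniqueness of the genus one trisection into three balls,
cf.~D.\,Gay and R.\,Kirby~\cite{GaKi16}; we include its proof. That
$X$ is a combinatorial manifold comes out as a consequence.

Section~\ref{s_complex} establishes the four properties.
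Section~\ref{s_colour} gives a formula for the chess colouring and
proves the lower bound, essentially as in~\cite{Gai09}.
Section~\ref{s_type} completes the proof.
Sections~\ref{s_isom} and~\ref{s_moment} are not needed for it. They
reprove the accompanying results of~\cite{Gai09} on isometries and on
the moment mapping. We do not consider crystallographic groups. No
statement of~\cite{Gai09} is assumed.

\section{The complex~$X$ and the $4\times3$ board}
\label{s_complex}

We use the same letter for a simplicial complex and its geometric
realization. Throughout, $\{j,k,l\}=\{1,2,3\}$.

\begin{constr}
Consider the board $\{1,2,3,4\}\times\Z_3$, whose \textit{square}
$(a,b)$ lies in row~$a$ and column~$b$. A \textit{placement} is a set
of squares with at most one in each row. It is \textit{full} if it
has four squares. Put
$$
\nu_1=(14)(23),\qquad \nu_2=(13)(24),\qquad \nu_3=(12)(34).
$$
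A \textit{$j$-pair} is a set $\{(a,b),(\nu_j(a),b)\}$. Any two squares
of one column form a $j$-pair for exactly one~$j$. Let $L_j$ be the
simplicial complex of all placements containing no $j$-pair. Taking
$\nu_1,\nu_2,\nu_3$ as three further vertices, we set
$$
X=(\nu_1*L_1)\cup(\nu_2*L_2)\cup(\nu_3*L_3),\qquad
\P_j=L_k\cap L_l,\qquad \T=L_1\cap L_2\cap L_3.
$$
\end{constr}

This is the complex~$X$ of~\cite{Gai09}. The group $S_4\times S_3$
acts on it by permuting rows and columns, with $S_4$ acting on
the~$\nu_j$ by conjugation.

\begin{propos}\label{p_four}
\textup{(a)} Each $L_j$ is a combinatorial three-dimensional sphere.

\textup{(b)} $L_j\subset L_k\cup L_l$; equivalently,
$L_j=\P_k\cup\P_l$.

\textup{(c)} $\T$ is a two-dimensional torus.

\textup{(d)} Some automorphism of~$X$ permutes $L_1,L_2,L_3$
cyclically.
\end{propos}

\begin{proof}
(a) On two rows interchanged by~$\nu_j$, the complex~$L_j$ induces
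the graph~$K_{3,3}$ with a perfect matching removed, which is a
hexagon. The complex $L_j$ is the join of two such hexagons.

(b) A placement outside $L_k\cup L_l$ contains a $k$-pair and an
$l$-pair. These pairs share exactly one row, hence one square. Their
other two squares form a $j$-pair.

(c) The simplices of~$\T$ are the positions of non-attacking rooks.
The link of a square consists of such positions on a $3\times2$
board, so it is a hexagon. Any two squares have a common neighbour.
Thus $\T$ is a closed connected surface, with Euler characteristic
$12-36+24=0$. It is orientable because it lies in the sphere~$L_1$.

(d) Permute the rows $1,2,3$ cyclically.
\end{proof}

Part~(a) is observed in~\cite{Gai09}, and part~(c) is a well-known
fact about chessboard complexes, see~\cite{BLVZ94}.

\section{Chess colourings and the number of vertices}
\label{s_colour}

\begin{propos}\label{p_chess}
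The complex~$X$ has a chess colouring.
\end{propos}

\begin{proof}
To a full placement $\sigma=\{(a,b_a)\}_{a=1}^4$ assign the residues
modulo~$3$
$$
c_1=(b_1-b_4)(b_2-b_3),\quad c_2=(b_2-b_4)(b_3-b_1),\quad
c_3=(b_3-b_4)(b_1-b_2).
$$
Then $c_1+c_2+c_3=0$, and $\sigma\in L_j$ if and only if $c_j\ne0$.
Give the simplex $\nu_j*\sigma$ the colour $c_j=\pm1$. If two
neighbouring simplices differ in a square, then one factor of~$c_j$
passes from one non-zero residue to the other, and the colour
changes. Otherwise they are $\nu_j*\sigma$ and $\nu_k*\sigma$. Two of
the four residues~$b_a$ coincide, so $c_l=0$ and $c_j=-c_k$.
\end{proof}

For the lower bound we transport colours along chains of simplices,
as I.\,A.\,Dynnikov and S.\,P.\,Novikov~\cite{DyNo03} and
M.\,Joswig~\cite{Jos02} do. Recall that all triangulations of
four-dimensional manifolds are combinatorial, so they have dual cell
decompositions.

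\begin{propos}\label{p_lower}
A triangulation~$K$ of~$\CP^2$ with a chess colouring has at least
$15$ vertices.
\end{propos}

\begin{proof}
Label the vertices of one four-dimensional simplex by $0,\ldots,4$.
A labelling passes uniquely to a neighbouring simplex if we keep the
labels on the common facet. As we go around a triangle, its vertices
keep their labels, and the vertices of its link receive the other two
labels alternately. The chess colouring makes this link an even
polygon, so we return to the initial labelling. Since the dual
$2$-skeleton of~$K$ is simply connected, each four-dimensional simplex
receives a labelling independent of the path. The simplices
containing a given vertex are connected through facets containing it.
Hence every vertex of~$K$ has a well-defined label.

If $K$ has fewer than $15$ vertices, some label occurs at most twice.
The stars of the vertices with this label cover~$K$. But in a union
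of at most two contractible subcomplexes all products of cohomology
classes of positive degree vanish, whereas the generator
of~$H^2(\CP^2;\Z)$ has non-zero square.
\end{proof}

\section{Recognition of~$X$ as a triangulation of~$\CP^2$}
\label{s_type}

The \textit{meridian class} of a solid torus~$P$ is the generator,
defined up to sign, of the kernel of $H_1(\partial P)\to H_1(P)$. We
use two classical facts, both in the PL category.

\begin{itemize}
\item[(A)] A torus in~$S^3$ has two complementary components and is
the frontier of each. The closure of at least one of them is a solid
torus (J.\,W.\,Alexander~\cite{Ale24}; see~\cite[Ch.~4]{Rol76}).
\item[(B)] Every isomorphism between the first homology groups of two
tori is induced by a homeomorphism. A homeomorphism between the
boundaries of two solid tori extends to the solid tori if it preserves
the meridian class up to sign (see~\cite[Ch.~2]{Rol76}).
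\end{itemize}

\begin{propos}\label{p_solid}
Each $\P_j$ is a solid torus with boundary~$\T$.
\end{propos}

\begin{proof}
We use Proposition~\ref{p_four}. By~(b), the space $L_3\setminus\T$ is
the disjoint union of its closed subsets $\P_1\setminus\T$ and
$\P_2\setminus\T$. By~(d), the three pairs $(\P_j,\T)$ are isomorphic;
in particular, neither subset is empty. By (a), (c) and~(A), these
subsets are the two components of $L_3\setminus\T$, and one of
$\P_1,\P_2$ is a solid torus bounded by~$\T$. Hence all three are.
\end{proof}

Call three PL solid tori a \textit{spherical triple} if they have a
common boundary, are otherwise disjoint, and the union of any two of
them is a three-dimensional sphere.

\begin{propos}\label{p_unique}
For any two spherical triples $(P_1,P_2,P_3)$ and $(P_1',P_2',P_3')$
there is a PL homeomorphism $\bigcup P_j\to\bigcup P_j'$ taking each
$P_j$ onto~$P_j'$.
\end{propos}

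\begin{proof}
Let $F$ be the common boundary of the~$P_j$, and let
$m_j\in H_1(F)\cong\Z^2$ be their meridian classes. By the
Mayer--Vietoris sequence,
$$
H_1(F)/\langle m_j,m_k\rangle\cong H_1(P_j\cup P_k)=0.
$$
So any two of these classes form a basis. Therefore
$m_3=\pm m_1\pm m_2$, and we choose the signs of $m_1$ and~$m_2$ so
that $m_3=m_1+m_2$. Likewise $m_3'=m_1'+m_2'$ for the second triple.
By~(B), some PL homeomorphism $F\to F'$ takes $m_1$ to~$m_1'$ and
$m_2$ to~$m_2'$. It then takes $m_3$ to~$m_3'$, and so it extends over
all three solid tori.
\end{proof}

The plane $\CP^2$ is the union of the three sets
$$
B_j=\{(z_1:z_2:z_3)\mid z_j=1,\ |z_k|\le1,\ |z_l|\le1\},
$$
which are bidisks with disjoint interiors. The sets $\Pi_j=B_k\cap B_l$
are solid tori with common boundary $T=\{|z_1|=|z_2|=|z_3|\}$, and
$\partial B_j=\Pi_k\cup\Pi_l$. The standard PL structure on~$\CP^2$ is
given by any smooth triangulation. All these pieces are smooth
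submanifolds, with corners along~$T$ in the case of~$B_j$, and we take
a smooth triangulation in which they are subcomplexes
(see~\cite{Whi40}, \cite[\S10]{Mun66}). Then the $B_j$ are PL balls
and $(\Pi_1,\Pi_2,\Pi_3)$ is a spherical triple.

\begin{theorem}\label{th_main}
The complex~$X$ is a combinatorial manifold PL homeomorphic
to~$\CP^2$. It has a chess colouring, and its number of
vertices,~$15$, is the least possible for a triangulation of~$\CP^2$
with a chess colouring.
\end{theorem}

\begin{proof}
By Propositions~\ref{p_four} and~\ref{p_solid}, $(\P_1,\P_2,\P_3)$ is
a spherical triple. Proposition~\ref{p_unique} gives a PL
homeomorphism $\bigcup L_j\to\bigcup\partial B_j$ taking each $L_j$
onto~$\partial B_j$. A PL ball is a cone over its boundary, so this
mapping extends to PL homeomorphisms $\nu_j*L_j\to B_j$. Together they
form a PL homeomorphism $X\to\CP^2$. In particular, $X$ is a
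combinatorial manifold. The remaining assertions are
Propositions~\ref{p_chess} and~\ref{p_lower}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{p_lower} gives the same bound if we
assume only that all triangles have even links, or that the vertices
have five labels with each label present in every four-dimensional
simplex. The complex~$X$ has both properties: label each square by its
row and each $\nu_j$ by~$0$. So it is minimal in these two classes as
well.
\end{remark}

\section{Realization of the automorphisms by isometries}
\label{s_isom}

\begin{propos}
The automorphism group $\Sym(X)$ is $S_4\times S_3$.
\end{propos}

\begin{proof}
Call three pairwise adjacent vertices an empty triangle if they do not
span a simplex. The empty triangles of~$X$ are the triples in one
column and the triples formed by~$\nu_j$ and a $j$-pair. Thus an edge
lies in more than one empty triangle exactly when it joins two squares
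of a column. So an automorphism preserves the board and permutes its
columns. It also permutes the rows, since two squares are non-adjacent
exactly when they share a row. Finally, an automorphism fixing all
squares fixes each~$\nu_j$, because the links~$L_j$ are distinct.
\end{proof}

We now construct an equivariant homeomorphism $X\to\CP^2$. The
positions of the vertices and the model of a solid torus as a square
prism are taken from~\cite{Gai09}. We verify the model using the
dissection of a cube into five tetrahedra.

The ratios $u_1=z_3/z_2$, $u_2=z_1/z_3$, $u_3=z_2/z_1$ identify $T$
with the group of triples of unit complex numbers with product~$1$.
The plane $\theta_1+\theta_2+\theta_3=0$ covers it by
$u_j=e^{\pi i\theta_j/3}$. Let $\Lambda$ be the lattice generated by
$$
\lambda_1=(2,-1,-1),\qquad\lambda_2=(-1,2,-1),\qquad
\lambda_3=(-1,-1,2).
$$
The triangles $\{p,\,p+\lambda_j,\,p+\lambda_j+\lambda_k\}$,
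$p\in\Lambda$, tile the plane. The tiling descends to~$T$, since the
deck group is generated by the vectors $2(\lambda_j-\lambda_k)$. Put
$\omega=e^{2\pi i/3}$ and
$$
\varepsilon_1=(1,-1,-1),\quad\varepsilon_2=(-1,1,-1),\quad
\varepsilon_3=(-1,-1,1),\quad\varepsilon_4=(1,1,1).
$$
The vector~$\lambda_j$ projects to~$\omega\varepsilon_j$. So the
vertices in~$T$ are the twelve points $\omega^b\varepsilon_a$, which
we identify with the squares~$(a,b)$. A step by~$\lambda_j$ leads from
$(a,b)$ to $(\nu_j(a),b+1)$, and this gives each edge of~$\T$ exactly
once. The triangles become $\{(a,0),(\nu_j(a),1),(\nu_l(a),2)\}$, and
this gives each triangle of~$\T$ exactly once. From now on we identify
$\T$ with~$T$.

Diagonal unitary matrices, permutations of the~$z_j$ and complex
conjugation generate a group of Fubini--Study isometries that acts
faithfully on~$T$. It induces all translations of~$T$, the inversion,
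and all permutations of the~$u_j$; for instance,
$z\mapsto(\bar z_2:\bar z_1:\bar z_3)$ interchanges $u_1$ and~$u_2$.
The translations by~$\varepsilon_j$ and the permutations of the~$u_j$
preserve the tiling and generate all permutations of rows. The
translation by~$\omega\varepsilon_4$ and the inversion preserve it and
generate all permutations of columns. Thus the action of
$S_4\times S_3$ on~$\T$ extends to an action on~$\CP^2$ by isometries,
which permutes the moduli~$|z_j|$ in the same way as the
vertices~$\nu_j$.

\begin{propos}\label{p_boxes}
After twelve of its edges are bisected, $\P_j$ becomes a linear
triangulation of a ring of six boxes
$$
Q_n=\{(s,t,h)\mid |s|+|t|\le1,\ n\le h\le n+1\},\qquad n\in\Z_6,
$$
the top of each being glued isometrically to the bottom of the next.
The lateral faces make up~$T$, and $h\equiv\theta_j\pmod 6$ on them.
\end{propos}

\begin{proof}
Call $\theta_j\bmod 6$ the \textit{level} of a point of~$T$. The
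squares of level~$n$ form a $j$-pair~$e_n$, whose rows are determined
by $n\bmod2$ and whose column by $n\bmod3$. So $\P_j$ consists of the
placements in which no two levels differ by~$3$. Each of them extends
to a full one in~$\P_j$: fill an empty row using the column of its
$\nu_j$-partner, or a free column if the partner is empty too.

A full placement in~$\P_j$ has two squares in one column, so it
contains some~$e_n$. Its other two squares have levels $n\pm1$. Hence
the tetrahedra of~$\P_j$ are
$$
e_n\cup e_{n+1}\qquad\text{and}\qquad e_n\cup\{p,q\},\quad
\text{with $p\in e_{n-1}$, $q\in e_{n+1}$ in different rows.}
$$
Halve each tetrahedron of the second kind by bisecting the edge~$pq$,
which lies in no other tetrahedron of~$\P_j$. The midpoint has
level~$n$. Now every tetrahedron uses two consecutive levels. Those
using $n$ and~$n+1$ are $e_n\cup e_{n+1}$ and four halves, one on each
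of its faces, with distinct apexes. This is the dissection of a cube
into five tetrahedra. We realize it in~$Q_n$ by putting $e_n$ at
$(\pm1,0,n)$, $e_{n+1}$ at $(0,\pm1,n+1)$, and the apexes at the other
four corners. Consecutive boxes meet in the two triangles of their
common level, and other boxes share no vertices.

The $48$ lateral triangles are the halves of the $24$ triangles
of~$\T$. On a triangle of the tiling, $\theta_j$ is affine and takes
three consecutive values at the vertices. Hence it agrees with~$h$
modulo~$6$ on both halves.
\end{proof}

\begin{propos}\label{p_equiv}
There is a homeomorphism $f:X\to\CP^2$ that takes the action of
$\Sym(X)$ to the above action by isometries.
\end{propos}

\begin{proof}
On $\T=T$ let $f$ be the identity. By Proposition~\ref{p_boxes}, the
horizontal sections of~$\P_j$ are bounded by the circles
$u_j=\mathrm{const}$ in~$T$. The same circles bound the disks
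$u_j=\mathrm{const}$ that fill~$\Pi_j$. We map each section radially
onto the corresponding disk: if $(s,t,h)$ is a point $z\in T$ and
$0\le\rho\le1$, then $f(\rho s,\rho t,h)$ is obtained from~$z$ by
multiplying $z_j$ by~$\rho$. This gives homeomorphisms
$\P_j\to\Pi_j$, and hence $L_j\to\partial B_j$. For $x\in L_j$, let
$f\bigl((1-\rho)\nu_j+\rho x\bigr)$ be obtained from~$f(x)$ by
multiplying $z_k$ and~$z_l$ by~$\rho$. This gives homeomorphisms
$\nu_j*L_j\to B_j$, which together form~$f$.

An automorphism of~$X$ permutes the eighteen dissected boxes. It maps
them by isometries that preserve horizontal sections, so it commutes
with the radial scaling. Since $f$ is equivariant on~$\T$, both
extensions are equivariant.
\end{proof}

\section{The moment mapping}
\label{s_moment}

Let $\Delta^2\subset\R^3$ be the triangle spanned by the basis vectors
$E_1,E_2,E_3$, and let
$$
\mu:\CP^2\to\Delta^2,\qquad
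\mu(z)=\frac{(|z_1|^2,|z_2|^2,|z_3|^2)}{|z_1|^2+|z_2|^2+|z_3|^2}.
$$
Bisecting the $18$ edges that lie in columns gives the invariant
$33$-vertex subdivision~$\overline X$ of~$X$ introduced
in~\cite{Gai09}.

\begin{propos}
There is an equivariant homeomorphism $f':X\to\CP^2$ such that
$\mu\circ f'$ is a simplicial mapping of~$\overline X$ onto the
barycentric subdivision of~$\Delta^2$.
\end{propos}

\begin{proof}
Write $x_v$ for the barycentric coordinates of $x\in X$, and normalize
$z=f(x)$ by $\max|z_j|=1$. We claim that
$$
|z_j|=r_j(x),\qquad\text{where}\quad
r_j(x)=x_{\nu_j}+\sum_{j\text{-pairs }\{v,w\}}|x_v-x_w|.
$$
On $\nu_j*L_j$ both sides equal~$1$. On~$\P_j$ we have
$|z_j|=|s|+|t|$. In $e_n\cup e_{n+1}$, the numbers $s$ and~$t$ are the
differences of the barycentric coordinates in $e_n$ and in~$e_{n+1}$.
In either half of $e_n\cup\{p,q\}$, one of them is the difference
in~$e_n$ and the other is $\pm(x_p+x_q)$. So the claim holds
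on~$\P_j$, and hence on $L_k$ and~$L_l$. Coning from $\nu_k$
or~$\nu_l$ multiplies both sides by~$\rho$, which proves the claim.

The mapping $r=(r_1,r_2,r_3)$ is linear on each simplex
of~$\overline X$. It takes $\nu_l$ to~$E_l$, the midpoint of a
$j$-pair to $E_k+E_l$, and each square to $E_1+E_2+E_3$. By
Proposition~\ref{p_four}(b), all pairs in a simplex of $\nu_l*L_l$
have the same type $j\ne l$. So $r$ is a simplicial mapping onto
$\Sigma=\{y\in[0,1]^3\mid\max y_j=1\}$, divided into the six triangles
with vertices $E_l$, $E_k+E_l$, $E_1+E_2+E_3$.

Let $\beta$ be the simplicial isomorphism from~$\Sigma$ to the
barycentric subdivision of~$\Delta^2$ that rescales each vertex, and
let $\gamma(y)=(y_1^2,y_2^2,y_3^2)/\sum y_j^2$. Both are
homeomorphisms $\Sigma\to\Delta^2$ that commute with permutations of
coordinates and preserve the set of vanishing coordinates. Therefore
applying $\gamma^{-1}\beta$ to $(|z_1|,|z_2|,|z_3|)$, while keeping
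the arguments of the~$z_j$, defines an equivariant homeomorphism~$g$
of~$\CP^2$. For $f'=g\circ f$ we obtain $\mu\circ f'=\beta\circ r$,
which is simplicial.
\end{proof}

\end{document}
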